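\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage{cleveref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\st}{\,:\,}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Uniform weights are not optimal for the Isolation Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the $n$ vertices of an inclusion-free hypergraph receive random weights from $\{1,\dots,d\}$. Faber \& Harris (2026) found the exact worst-case probability that uniform weights produce a unique lightest edge; it is about $\lambda/(\exp(\lambda)-1)$, where $\lambda=n/d$. We give an explicit distribution on the same range which, for every such hypergraph, succeeds with probability at least
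\[
\Bigl(1-\frac{1}{2d-3}\Bigr)^n,
\]
or about $\exp(-\lambda/2)$. The exponent $\lambda/2$ is asymptotically optimal among all distributions.

For uniform weights, we also determine the minimum number of isolating assignments, up to a factor $(1-1/d)^2$, when all edge sizes lie between $r$ and $n-r$.
\end{abstract}

\section{Introduction}
Many randomized algorithms single out one solution of a search problem by means of the Isolation Lemma of Mulmuley, Vazirani, and Vazirani \cite{MVV87}. The solutions are viewed as the edges of a hypergraph on $[n]=\{1,\dots,n\}$, and each vertex gets a random weight from $[d]$. The assignment is \emph{isolating} if exactly one edge has the smallest total weight. Since the hypergraph is not known explicitly, one distribution of weights has to work for all hypergraphs.

For uniform weights, the success probability is at least $1-n/d$ by \cite{MVV87}, and at least $(1-1/d)^n$ by Ta-Shma \cite{TaShma15}. Faber \& Harris conjectured in \cite{FH18}, and proved in \cite{FH26}, that the number of isolating assignments is always at least
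\begin{equation}\label{eq:FH}
Y_n(d):=n\sum_{j=0}^{d-1}j^{n-1} \qquad (\text{with } 0^0=1).
\end{equation}
The hypergraph of $n$ singletons has exactly this many. The resulting probability $Y_n(d)/d^n$ is $(1-1/d)^{n+o(n)}$ for fixed $d\geq2$, and tends to $\lambda/(\exp(\lambda)-1)$ when $d\to\infty$ and $n/d\to\lambda>0$.

As (\ref{eq:FH}) is tight, a better guarantee requires either another distribution or some information about the hypergraph. In this note we obtain asymptotically tight bounds of both kinds. We keep the setting of \cite{FH26}: the hypergraph $H$ on $[n]$ is non-empty and inclusion-free, $f:H\to\R$ is an arbitrary offset, and an edge $e$ has weight
\[
fw(e):=f(e)+\sum_{i\in e}w(i).
\]

For $d\geq3$, let $\calD$ be the following distribution on $[d]^n$. Choose $x$ uniformly from $(0,1)$ and set $\tau=\pm2^{-1/x}$, with an independent fair sign. Given $\tau$, draw $w(1),\dots,w(n)$ independently, where the values $1,2,\dots,d-1,d$ have probabilities proportional to
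\[
\tfrac14+\tfrac{\tau}{2},\quad 1,\quad\dots,\quad 1,\quad \tfrac14-\tfrac{\tau}{2}.
\]
Our main result is that $\calD$ achieves Ta-Shma's bound for a range almost twice as large.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $d\geq3$. For every $H,f$, an assignment $w\in[d]^n$ drawn from $\calD$ is isolating with probability at least
\[
\Bigl(1-\frac{1}{2d-3}\Bigr)^n.
\]
\end{theorem}

For each fixed $d\geq4$, this exceeds $Y_n(d)/d^n$ by a factor exponential in $n$. When $d\to\infty$ and $n/d\to\lambda>0$ it tends to $\exp(-\lambda/2)$, a gain by the factor $\sinh(\lambda/2)/(\lambda/2)>1$.

The next theorem shows that this limit cannot be improved. Let $\Pi(n,d)$ be the supremum, over all distributions on $[d]^n$, of the minimum over $H,f$ of the probability of isolation.

\begin{theorem}\label{thm:upper}
Let $n\geq2$ and $d\geq3$. Then
\[
\Pi(n,d)\leq\sqrt{2n}\,\Bigl(1-\frac1d\Bigr)^{\lfloor n/2\rfloor}
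\qquad\text{and}\qquad
\Pi(n,d)\leq\exp\Bigl(-\frac{n-\sqrt n\,(3+2\ln n)}{2d}\Bigr).
\]
Together with \Cref{thm:main}, this gives
\[
\ln\Pi(n,d)=-(1+o(1))\frac{n}{2d}\qquad\text{as }\min(n,d)\to\infty.
\]
\end{theorem}

In particular, for fixed $d$ no distribution can replace the base $1-\frac1{2d-3}$ of \Cref{thm:main} by $1-\frac1{2d}$. The weights in $\calD$ are correlated through $\tau$, but independent weights reach the same asymptotic exponent.

\begin{theorem}\label{thm:iid}
For each $d\geq3$ there is a distribution on $[d]$ such that, for every $n,H,f$, independent weights from this distribution are isolating with probability at least
\[
\Bigl(1-\frac{1}{2d}-\frac{3}{d^{3/2}}\Bigr)^n.
\]
\end{theorem}

Finally, we return to uniform weights, and improve the count (\ref{eq:FH}) itself when no edge is very small or very large.

\begin{theorem}\label{thm:sizes}
Let $d\geq2$ and $1\leq r\leq n/2$, and suppose that $r\leq|e|\leq n-r$ for all $e\in H$. Then for every $f$, the number of isolating assignments in $[d]^n$ is at least
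\[
(1-1/d)^2\,Y_r(d)\,Y_{n-r}(d).
\]
For all such $d,n,r$ there is an $r$-uniform hypergraph with exactly $Y_r(d)Y_{n-r}(d)$ isolating assignments for $f\equiv0$.
\end{theorem}

For $n\geq d$ this lower bound is at least $r/(8d)$ times (\ref{eq:FH}), since $Y_j(d)\geq j(d-1)^{j-1}$ and $Y_n(d)\leq2n(d-1)^{n-1}$. For $r=n/2$, $d\to\infty$ and $n/d\to\lambda>0$, its ratio to (\ref{eq:FH}) tends to $(\lambda/4)\coth(\lambda/4)>1$. For very small $r$, the bound (\ref{eq:FH}) remains the better one.

The proofs build on three earlier ideas. Moving the weights in favor of a lightest edge comes from \cite{TaShma15}, and distributing fractional charges over such moves comes from \cite{FH26}. Those papers change each weight by one unit. We allow changes of any size, and undo them using the fact, underlying \cite{MVV87}, that a vertex can take part in a tie at only one value of its own weight.

\section{Definitions and basic reductions}

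Fix $H,f,d$. Write $\calM(w)$ for the antichain of edges that minimize $fw$, and $Z$ for the set of isolating assignments in $[d]^n$. If $\calM(w)=\{e\}$, then $e$ is the \emph{isolated edge} of $w$.

\begin{definition}
Let $\calA$ be a family of subsets of $[n]$, let $e\in\calA$, and let $S\subseteq[n]$. We say that $S$ \emph{separates} $h$ from $e$ if it meets the symmetric difference $e\sd h$, and we put
\[
\calA(e,S)=\{h\in\calA\st S\cap(e\sd h)=\emptyset\}.
\]
The set $S$ is \emph{irredundant} for $(\calA,e)$ if for each $i\in S$ there is $h\in\calA$ with $S\cap(e\sd h)=\{i\}$.
\end{definition}

Every $S$ has an irredundant subset $S'$ with $\calA(e,S')=\calA(e,S)$: take a minimal subset for which this equality holds. We call such a set $S'$ a \emph{reduction} of $S$.

We say that $u$ arises from $w$ by \emph{pushing $S$ towards $e$} if $u(i)<w(i)$ for $i\in S\cap e$, $u(i)>w(i)$ for $i\in S\setminus e$, and $u(i)=w(i)$ for $i\notin S$.

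\begin{proposition}\label{prop:push}
Let $e\in\calM(w)$, and let $u$ arise from $w$ by pushing $S$ towards $e$.
\begin{enumerate}
\item[(a)] $\calM(u)=\calM(w)(e,S)$.
\item[(b)] If $S$ is irredundant for $(\calM(w),e)$, then $w$ is determined by $u,e,S$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each $h\in H$ we have
\begin{equation}\label{eq:push}
fu(h)-fu(e)=\bigl(fw(h)-fw(e)\bigr)+\sum_{i\in S\cap(e\sd h)}|u(i)-w(i)|.
\end{equation}
Both terms on the right are non-negative, and both vanish exactly when $h\in\calM(w)(e,S)$. This gives (a).

For (b), let $i\in S$. By (\ref{eq:push}), every $h\in H$ with $i\in e\sd h$ has $fu(h)-fu(e)\geq|u(i)-w(i)|$. Irredundance supplies such an $h$ for which equality holds. Hence
\[
|u(i)-w(i)|=\min\{fu(h)-fu(e)\st h\in H,\ i\in e\sd h\}.
\]
The sign of $u(i)-w(i)$ is determined by whether $i\in e$.
\end{proof}

Call a vertex \emph{tied} under $w$ if it lies in some, but not all, edges of $\calM(w)$. Let $V(w)$ be the set of tied vertices, and put
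\[
m(w)=|V(w)|,\qquad N(w)=|\calM(w)|,\qquad
\Omega=\{w\in[d]^n\st 1<w(i)<d\text{ for all }i\in V(w)\}.
\]
Note that $\Omega$ contains $\{2,\dots,d-1\}^n$.

A \emph{measure} is a function $\nu:[d]\to[0,\infty)$. For $w\in[d]^n$ and $X\subseteq[d]^n$ we write
\[
\|\nu\|=\sum_{v\in[d]}\nu(v),\qquad \nu[w]=\prod_{i\in[n]}\nu(w(i)),\qquad \nu[X]=\sum_{w\in X}\nu[w].
\]
Thus independent weights with probabilities proportional to $\nu$ are isolating with probability $\nu[Z]/\|\nu\|^n$.

\begin{definition}
A measure $\rho$ is a \emph{lower reserve} for $\nu$ if $\sum_{y<v}\rho(y)\geq\nu(v)$ whenever $1<v<d$. It is an \emph{upper reserve} for $\nu$ if $\sum_{y>v}\rho(y)\geq\nu(v)$ whenever $1<v<d$.
\end{definition}

\Cref{thm:main} rests on two bounds. The first resolves a tie in one step, and is efficient when $N(w)\geq2^{m(w)/2}$.

\begin{lemma}\label{lem:many}
Let $\nu$ be a measure and $0<\tau\leq1$. If $\rho$ is a lower reserve for $\nu$, then
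\[
\sum_{w\in\Omega}\nu[w]\sum_{e\in\calM(w)}\tau^{|V(w)\cap e|}\leq(\nu+\tau\rho)[Z].
\]
If $\rho$ is an upper reserve for $\nu$, the same holds with $V(w)\setminus e$ in place of $V(w)\cap e$.
\end{lemma}

The second comes from moving one vertex at a time, which is efficient when $N(w)\leq2^{m(w)/2}$.

\begin{lemma}\label{lem:one}
Let $\nu_\tau$ be a family of measures, continuous for $\tau\in[0,\frac12]$ and continuously differentiable for $\tau\in(0,\frac12)$. Suppose that for $\tau\in(0,\frac12)$ the function $\rho_\tau=-2\,\partial\nu_\tau/\partial\tau$ is a measure, and is both a lower and an upper reserve for $\nu_\tau$. Define
\[
K(\tau)=\sum_{w\in\Omega}\nu_\tau[w]\,N(w)\,\tau^{m(w)/2}.
\]
Then
\[
\int_0^1K(2^{-1/x})\,\mathrm{d}x\geq\Bigl(\sum_{1<v<d}\nu_{1/2}(v)\Bigr)^n.
\]
\end{lemma}

\begin{proof}[Proof of \Cref{thm:main}, given \Cref{lem:many,lem:one}]
Define measures
\begin{align*}
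\mu_\tau&=\bigl(\tfrac14+\tfrac\tau2,\,1,\dots,1,\,\tfrac14-\tfrac\tau2\bigr) &&\text{for } |\tau|\leq\tfrac12,\\
\nu_\tau&=\bigl(\tfrac14-\tfrac\tau2,\,1,\dots,1,\,\tfrac14-\tfrac\tau2\bigr) &&\text{for } 0\leq\tau\leq\tfrac12,
\end{align*}
and let $\delta_v$ be the unit mass at $v$. Then $\delta_1$ is a lower reserve for $\nu_\tau$, and $\delta_d$ is an upper reserve. Since $-2\,\partial\nu_\tau/\partial\tau=\delta_1+\delta_d$, \Cref{lem:one} gives
\[
\int_0^1K(2^{-1/x})\,\mathrm{d}x\geq(d-2)^n.
\]

Let $0<\tau\leq\frac12$. For each $e\in\calM(w)$, the AM--GM inequality gives
\[
\tau^{m(w)/2}\leq\tfrac12\bigl(\tau^{|V(w)\cap e|}+\tau^{|V(w)\setminus e|}\bigr).
\]
We have $\nu_\tau+\tau\delta_1=\mu_\tau$ and $\nu_\tau+\tau\delta_d=\mu_{-\tau}$, so the two parts of \Cref{lem:many} yield
\[
K(\tau)\leq\tfrac12\bigl(\mu_\tau[Z]+\mu_{-\tau}[Z]\bigr).
\]
Finally, $\|\mu_{\pm\tau}\|=d-\frac32$. The probability of $Z$ under $\calD$ is therefore at least
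\[
\frac{1}{(d-\frac32)^n}\int_0^1K(2^{-1/x})\,\mathrm{d}x\geq\Bigl(\frac{d-2}{d-\frac32}\Bigr)^n=\Bigl(1-\frac1{2d-3}\Bigr)^n.\qedhere
\]
\end{proof}

\section{Proof of the two charging lemmas}

\subsection{Moving many vertices}

\begin{proof}[Proof of \Cref{lem:many}]
Suppose that $\rho$ is a lower reserve. Take $w\in\Omega$ and $e\in\calM(w)$. For any other $h\in\calM(w)$, the set $e\setminus h$ is non-empty and lies in $V(w)\cap e$. So $V(w)\cap e$ separates every other edge of $\calM(w)$ from $e$. Fix a reduction $S$ of this set for $(\calM(w),e)$.

By \Cref{prop:push}(a), each $u\in[d]^n$ arising from $w$ by pushing $S$ towards $e$ has $\calM(u)=\{e\}$. Let the pair $(w,e)$ send to each such $u$ the charge
\[
\prod_{i\in S}\tau\rho(u(i))\prod_{i\notin S}\nu(u(i)).
\]
Since $1<w(i)<d$ for $i\in S$, the total sent by $(w,e)$ is
\[
\prod_{i\in S}\Bigl(\tau\sum_{y<w(i)}\rho(y)\Bigr)\prod_{i\notin S}\nu(w(i))\geq\tau^{|S|}\nu[w]\geq\tau^{|V(w)\cap e|}\nu[w].
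\]

Now fix $u\in Z$. In any pair $(w,e)$ sending charge to $u$, the edge $e$ is the isolated edge of $u$. By \Cref{prop:push}(b), each set $S$ is used by at most one such pair. So $u$ receives at most
\[
\sum_{S\subseteq[n]}\ \prod_{i\in S}\tau\rho(u(i))\prod_{i\notin S}\nu(u(i))=(\nu+\tau\rho)[u].
\]
Summing over $u\in Z$ proves the first claim.

For an upper reserve, start from $V(w)\setminus e$, which contains the non-empty set $h\setminus e$ for every other $h\in\calM(w)$. The push then raises the weights on $S$, and the same calculation applies with $y>w(i)$.
\end{proof}

\subsection{Moving one vertex}

\begin{proof}[Proof of \Cref{lem:one}]
For $0<\tau\leq\frac12$ and real $N>0$, define
\[
\gamma_\tau(N)=N\tau^{\log_2N}=N^{1+\log_2\tau},\qquad
G(\tau)=\sum_{w\in\Omega}\nu_\tau[w]\,\gamma_\tau(N(w)).
\]
The exponent $1+\log_2\tau$ is at most zero. Hence $G$ is bounded and $\gamma_\tau$ is convex. In particular, if $N_0,N_1>0$ and $N_0+N_1=N$, then
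\begin{equation}\label{eq:split}
\gamma_\tau(N_0)+\gamma_\tau(N_1)\geq2\gamma_\tau(N/2)=\gamma_\tau(N)/\tau.
\end{equation}

Fix $\tau\in(0,\frac12)$. Take $w\in\Omega$ and $i\in V(w)$, and suppose that $N_1$ edges of $\calM(w)$ contain $i$ and $N_0$ do not. Both numbers are positive. Let $u\in[d]^n$ differ from $w$ exactly in coordinate $i$. By \Cref{prop:push}(a), $\calM(u)$ consists of the former $N_1$ edges if $u(i)<w(i)$, and of the latter $N_0$ edges if $u(i)>w(i)$. In both cases
\begin{equation}\label{eq:untied}
V(u)\subseteq V(w)\setminus\{i\},
\end{equation}
and so $u\in\Omega$. Let the pair $(w,i)$ send to each such $u$ the charge
\[
\gamma_\tau(N(u))\,\rho_\tau(u(i))\prod_{j\neq i}\nu_\tau(u(j)).
\]
By the two reserve conditions and (\ref{eq:split}), the total sent by $(w,i)$ is at least
\[
\nu_\tau[w]\bigl(\gamma_\tau(N_1)+\gamma_\tau(N_0)\bigr)\geq\nu_\tau[w]\,\gamma_\tau(N(w))/\tau.
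\]

For fixed $u$ and $i$, at most one pair $(w,i)$ sends charge to $u$. Indeed, two senders would differ only in coordinate $i$, with $i$ tied under both, contrary to (\ref{eq:untied}). By the product rule, $u$ thus receives at most
\[
\gamma_\tau(N(u))\sum_{i\in[n]}\rho_\tau(u(i))\prod_{j\neq i}\nu_\tau(u(j))=-2\,\gamma_\tau(N(u))\,\frac{\partial\nu_\tau[u]}{\partial\tau}.
\]
Comparing the totals sent and received gives
\[
\tau\sum_{w\in\Omega}\frac{\partial\nu_\tau[w]}{\partial\tau}\,\gamma_\tau(N(w))\leq-\sum_{w\in\Omega}\frac{m(w)}2\,\nu_\tau[w]\,\gamma_\tau(N(w)).
\]
Write $\Delta(w)=\log_2N(w)-m(w)/2$. Since $\tau\,\partial\gamma_\tau(N)/\partial\tau=\gamma_\tau(N)\log_2N$, we obtain
\begin{equation}\label{eq:deriv}
\tau G'(\tau)\leq\sum_{w\in\Omega}\nu_\tau[w]\,\gamma_\tau(N(w))\,\Delta(w).
\end{equation}

On the other hand,
\[
N(w)\tau^{m(w)/2}=\gamma_\tau(N(w))\,\tau^{-\Delta(w)}\geq\gamma_\tau(N(w))\bigl(1+\Delta(w)\ln(1/\tau)\bigr).
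\]
Multiply by $\nu_\tau[w]$, sum over $\Omega$, and apply (\ref{eq:deriv}) to get
\[
K(\tau)\geq G(\tau)+\tau\ln(1/\tau)\,G'(\tau).
\]
For $\tau=2^{-1/x}$, the right-hand side is the derivative of $x\,G(2^{-1/x})$ with respect to $x$. As $G$ is bounded and continuous on $(0,\frac12]$, integration over $0<x<1$ gives
\[
\int_0^1K(2^{-1/x})\,\mathrm{d}x\geq G(\tfrac12)=\nu_{1/2}[\Omega]\geq\Bigl(\sum_{1<v<d}\nu_{1/2}(v)\Bigr)^n.\qedhere
\]
\end{proof}

The proof of \Cref{thm:main} is now complete.

\section{Proof of \Cref{thm:upper}}

It suffices to construct a random pair $H,f$ for which every fixed $w\in[d]^n$ is isolating with small probability. By averaging, any distribution on $[d]^n$ then does no better than this on some particular pair $H,f$.

Let $L\geq1$ be an integer, and set $D=d+L-1$ and $k=\lfloor n/2\rfloor$. Partition $[2k]$ into $k$ pairs uniformly at random, and let $H$ consist of the $k$-sets with one vertex from each pair. Choose $c(1),\dots,c(n)$ independently and uniformly from $\{0,\dots,L-1\}$, and put $f(e)=\sum_{i\in e}c(i)$. Then $w$ is isolating exactly when $w+c$ takes two different values on each pair.

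Fix $w$, and let $p_i\in\R^D$ be the probability vector of $w(i)+c(i)$. Draw the pairs one at a time, revealing $c$ on each pair after it is drawn. Suppose that a set $R$ of $2j$ vertices remains. We have $\|p_i\|_2^2=1/L$, and $\|\sum_{i\in R}p_i\|_2^2\geq4j^2/D$ by Cauchy--Schwarz. Given the past, $w+c$ is therefore constant on the next pair with probability
\[
\frac{1}{2j(2j-1)}\sum_{\substack{i,i'\in R\\ i\neq i'}}\langle p_i,p_{i'}\rangle\geq\frac{4j^2/D-2j/L}{2j(2j-1)}=\frac1D-\frac{1/L-1/D}{2j-1}.
\]
It follows that
\begin{equation}\label{eq:upper}
\Pi(n,d)\leq\prod_{j=1}^k\Bigl(1-\frac1D+\frac{1/L-1/D}{2j-1}\Bigr).
\end{equation}

First take $L=1$, so that $f\equiv0$. The $j$th factor in (\ref{eq:upper}) is $(1-\frac1d)\frac{2j}{2j-1}$. Since $(\frac{2j}{2j-1})^2\leq\frac j{j-1}$ for $j\geq2$, we have $\prod_{j=1}^k\frac{2j}{2j-1}\leq2\sqrt k\leq\sqrt{2n}$. This is the first bound.

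Next take $L=\lceil d/\sqrt n\rceil$, so that $D\leq d(1+n^{-1/2})$. Then (\ref{eq:upper}) gives the second bound:
\[
\ln\Pi(n,d)\leq-\frac kD+\frac{1+\ln n}{L}\leq-\frac{n-1}{2d(1+n^{-1/2})}+\frac{\sqrt n\,(1+\ln n)}{d}=-\frac{n-\sqrt n\,(3+2\ln n)}{2d}.
\]

\section{Proof of \Cref{thm:iid}}

If $d\leq36$, then $\frac1{2d}+3d^{-3/2}\geq\frac1d$, and uniform weights suffice because $Y_n(d)\geq(d-1)^n$. So assume that $s=\sqrt d>6$. We will spread each reserve over about $s$ values, which lets a single measure serve in both parts of \Cref{lem:many}.

Put $L=\lceil s\rceil+1$ and $M=1+\binom L2$; note that $2L\leq d$. The distribution will be proportional to
\[
\mu(v)=1+\binom{\min(v,\,d+1-v,\,L)}{2}.
\]
Define $\rho^-(1)=2$, $\rho^-(v)=v$ for $2\leq v<L$, and $\rho^-(v)=0$ for $v\geq L$. For $v\geq2$ we have
\[
\sum_{y<v}\rho^-(y)=1+\binom{\min(v,L)}2\geq\mu(v).
\]
So $\rho^-$ is a lower reserve for every measure $\nu\leq\mu$. By symmetry, $\rho^+(v)=\rho^-(d+1-v)$ is an upper reserve for every such $\nu$. The two reserves have disjoint supports, and their sum $\rho$ satisfies $\rho\leq2\mu$ and $\|\rho\|=2M$.

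For $0\leq\tau\leq\frac12$, define
\[
\nu_\tau^\pm=\mu-\tau\rho^\pm,\qquad\nu_\tau=\sqrt{\nu_\tau^-\nu_\tau^+}=\sqrt{\mu(\mu-\tau\rho)}.
\]
All these measures are at most $\mu$. For $\tau<\frac12$ we have $-2\,\partial\nu_\tau/\partial\tau=\rho\sqrt{\mu/(\mu-\tau\rho)}\geq\rho$, so \Cref{lem:one} applies to $\nu_\tau$. For $e\in\calM(w)$, the AM--GM inequality gives
\[
\nu_\tau[w]\,\tau^{m(w)/2}\leq\tfrac12\bigl(\nu_\tau^-[w]\,\tau^{|V(w)\cap e|}+\nu_\tau^+[w]\,\tau^{|V(w)\setminus e|}\bigr).
\]
Since $\nu_\tau^\pm+\tau\rho^\pm=\mu$, \Cref{lem:many} shows that $K(\tau)\leq\mu[Z]$. Also $\nu_{1/2}$ vanishes at $1$ and $d$. Hence \Cref{lem:one} gives $\mu[Z]\geq\|\nu_{1/2}\|^n$, and the probability of isolation is at least $(\|\nu_{1/2}\|/\|\mu\|)^n$.

To estimate this ratio, use $\sqrt{1-y}\geq1-y/2-y^2/2$, valid for $0\leq y\leq1$, with $y=\rho/(2\mu)$. This gives $\mu-\nu_{1/2}\leq\rho/4+\rho^2/(8\mu)$. The last term equals $\frac12$ at $v=1$, and equals $v^2/(8+4v(v-1))\leq\frac27$ for $2\leq v<L$. As $M\geq Ls/2$, we get
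\[
\|\mu\|-\|\nu_{1/2}\|\leq\frac M2+\frac{4L}7\leq M\Bigl(\frac12+\frac8{7s}\Bigr).
\]
Next, $\sum_{v\leq L}\mu(v)=L+\binom{L+1}3\geq LM/3$ and $L\leq s+2\leq4s/3$, so
\[
\|\mu\|\geq M\Bigl(d-\frac{4L}3\Bigr)\geq Md\Bigl(1-\frac{16}{9s}\Bigr).
\]
Finally, $\frac12+\frac3s\leq1$ implies $(\frac12+\frac3s)(1-\frac{16}{9s})\geq\frac12+\frac{11}{9s}\geq\frac12+\frac8{7s}$. Therefore
\[
1-\frac{\|\nu_{1/2}\|}{\|\mu\|}\leq\frac1d\Bigl(\frac12+\frac3s\Bigr)=\frac1{2d}+\frac3{d^{3/2}},
\]
as required.

\section{A two-sided antichain lemma}

For \Cref{thm:sizes} we need to lower some weights and raise others in the same move. This calls for a two-sided counterpart of the private-pair lemma of \cite{FH26}.

\begin{definition}
Let $\calA$ be an antichain on $[n]$. Consider $e\in\calA$, $A\subseteq e$ and $B\subseteq[n]\setminus e$ with $\calA(e,A\cup B)=\{e\}$. The triple $(e,A,B)$ is a \emph{plan of type I} if $A$ is irredundant for $(\calA,e)$ and $B$ is irredundant for $(\calA(e,A),e)$. It is a \emph{plan of type II} if $B$ is irredundant for $(\calA,e)$ and $A$ is irredundant for $(\calA(e,B),e)$. A triple of both types counts as two plans. The \emph{value} of a plan is
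\[
\frac1{2(|A|+1)(|B|+1)}.
\]
\end{definition}

\begin{lemma}\label{lem:plans}
Let $\calA$ be a non-empty antichain on $[n]$, and let $T\subseteq[n]$. The plans $(e,A,B)$ with $A\subseteq T$ and $B\cap T=\emptyset$ have total value at least one.
\end{lemma}
\begin{proof}
Call $h\cap T$ the \emph{trace} of $h\in\calA$, and let $p$ be the number of distinct inclusion-maximal traces. Fix $e\in\calA$ with a maximal trace, and let $q$ be the number of members of $\calA$ with that trace. We show that the plans in the statement which use $e$ have total value at least $1/(pq)$. The lemma then follows by summing over $e$.

We begin by choosing one vertex per competitor, as in \cite{FH26}. For each other maximal trace $g$, choose a vertex of $(e\cap T)\setminus g$; let $A_0$ be the set of these vertices. For each $h\neq e$ with the same trace as $e$, choose a vertex of $h\setminus e$; let $B_0$ be the set of these vertices. Then
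\[
A_0\subseteq e\cap T,\qquad |A_0|\leq p-1,\qquad B_0\subseteq[n]\setminus(e\cup T),\qquad|B_0|\leq q-1.
\]

Let $\calR=\calA(e,A_0\cup B_0)\setminus\{e\}$, and consider $h\in\calR$. As $h\supseteq A_0$, the only maximal trace that can contain $h\cap T$ is $e\cap T$. As $h\cap B_0=\emptyset$, the containment is strict. So $e\setminus h$ meets $T$, while the non-empty set $h\setminus e$ avoids $T$. Consequently, each of the sets $e\cap T$ and $[n]\setminus(e\cup T)$ separates all of $\calR$ from $e$. Choose minimal subsets
\[
A_1\subseteq e\cap T,\qquad B_1\subseteq[n]\setminus(e\cup T)
\]
that each still do so, and let $a=|A_1|$ and $b=|B_1|$. By minimality, for each $i\in A_1$ there is $h_i\in\calR$ with $A_1\cap(e\sd h_i)=\{i\}$. Since $A_0$ avoids $e\sd h_i$, the sets $A_0$ and $A_1$ are disjoint.

For each $S\subseteq A_1$ we construct a plan of type I. Let $A$ be a reduction of $A_0\cup S$ for $(\calA,e)$. For $i\in S$, the only vertex of $A_0\cup S$ in $e\sd h_i$ is $i$, so $i\in A$. Thus $A\cap A_1=S$, and different sets $S$ give different plans. Every member of $\calA(e,A)\setminus\{e\}$ is separated from $e$ by $B_0$ or lies in $\calR$, and the second option is excluded when $S=A_1$. We may therefore complete the plan by taking $B$ to be a reduction, for $(\calA(e,A),e)$, of $B_0\cup B_1$ if $S\neq A_1$, and of $B_0$ if $S=A_1$.

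In these plans $|A|+1\leq p(|S|+1)$. Also $|B|+1\leq q(b+1)$, and $|B|+1\leq q$ when $S=A_1$. Since $\sum_{S\subseteq A_1}\frac1{|S|+1}=\frac{2^{a+1}-1}{a+1}$, their total value is at least
\[
\frac1{2pq}\Bigl(\frac1{b+1}\cdot\frac{2^{a+1}-2}{a+1}+\frac1{a+1}\Bigr)=\frac{2^{a+1}+b-1}{2pq(a+1)(b+1)}.
\]
Exchanging the roles of $(A_0,A_1,p)$ and $(B_0,B_1,q)$ in this construction gives plans of type II with total value at least
\[
\frac{2^{b+1}+a-1}{2pq(a+1)(b+1)}.
\]
For every integer $j\geq0$ we have $2^j\geq1+j+\binom j2$, that is, $2^{j+1}+j-1\geq(j+1)^2$. So the two numerators sum to at least $(a+1)^2+(b+1)^2\geq2(a+1)(b+1)$, and the total value is at least $1/(pq)$.
\end{proof}

\section{Proof of \Cref{thm:sizes}}

For tightness, take the edges $([r]\setminus\{j\})\cup\{i\}$ with $1\leq j\leq r<i\leq n$, and $f\equiv0$. An assignment is isolating exactly when it has a unique maximum on $[r]$ and a unique minimum on $[n]\setminus[r]$. There are $Y_r(d)Y_{n-r}(d)$ such assignments.

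For the lower bound, we send charge from all of $[d]^n$ to $Z$. For $j\geq0$ define
\[
C_j=\sum_{a=0}^j\binom ja\frac{1}{(a+1)(d-1)^a}=\int_0^1\Bigl(1+\frac t{d-1}\Bigr)^j\,\mathrm{d}t.
\]

\subsection{The outgoing charges}

Take $w\in[d]^n$ and a plan $(e,A,B)$ of $\calM(w)$. By \Cref{prop:push}(a), each $u\in[d]^n$ arising from $w$ by pushing $A\cup B$ towards $e$ has $\calM(u)=\{e\}$. Through this plan, let $w$ send to each such $u$ the charge
\[
\frac{1}{2(|A|+1)(|B|+1)(d-1)^{|A|+|B|}}.
\]
The total sent through the plan is its value multiplied by
\begin{equation}\label{eq:prob}
\prod_{i\in A}\frac{w(i)-1}{d-1}\prod_{i\in B}\frac{d-w(i)}{d-1}.
\end{equation}
Form a random set $T$ by including each vertex $i$ independently with probability $\frac{w(i)-1}{d-1}$. Then (\ref{eq:prob}) is the probability that $A\subseteq T$ and $B\cap T=\emptyset$. Taking expectations in \Cref{lem:plans} shows that the charges leaving $w$ sum to at least one.

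\subsection{The incoming charges}

Let $u\in Z$ have isolated edge $e$. We claim that for given $A\subseteq e$, $B\subseteq[n]\setminus e$ and a given type, at most one $w$ sends charge to $u$ through the plan $(e,A,B)$ of that type.

For type I, let $w'$ agree with $u$ on $A$ and with $w$ elsewhere. By \Cref{prop:push}(a), $\calM(w')=\calM(w)(e,A)$. So $B$ is irredundant for $(\calM(w'),e)$, and \Cref{prop:push}(b) determines $w'$ from $u,e,B$. A second application determines $w$ from $w',e,A$. For type II, exchange $A$ and $B$.

Summing over the two types and all $A,B$, we see that $u$ receives at most $C_{|e|}C_{n-|e|}$.

\subsection{Comparing the totals}

By Cauchy--Schwarz applied to the integral, $\ln C_j$ is convex in $j$. Hence on $r\leq j\leq n-r$ the product $C_jC_{n-j}$ is largest at the endpoints, and the two bounds above give
\begin{equation}\label{eq:sizes}
|Z|\geq\frac{d^r}{C_r}\cdot\frac{d^{n-r}}{C_{n-r}}.
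\end{equation}
For $j\geq1$ and $v\in\{0,\dots,d-1\}$ we have
\[
jv^{j-1}C_{j-1}=j\int_0^1\Bigl(v+\frac{tv}{d-1}\Bigr)^{j-1}\mathrm{d}t\leq j\int_0^1(v+t)^{j-1}\,\mathrm{d}t=(v+1)^j-v^j.
\]
Summing over $v$ gives $Y_j(d)\,C_{j-1}\leq d^j$. Since $C_j\leq\frac d{d-1}C_{j-1}$, it follows that $d^j/C_j\geq(1-1/d)\,Y_j(d)$. Substituting this into (\ref{eq:sizes}) proves \Cref{thm:sizes}.

\section{Extensions}

When $f\equiv0$, an edge that properly contains another edge is never lightest. So \Cref{thm:main,thm:iid} apply to every non-empty hypergraph in the classical setting of \cite{MVV87}. With arbitrary offsets, inclusion-freeness cannot be dropped. Indeed, let $H$ consist of all subsets of $[n]$, and let $f(e)=-\sum_{i\in e}c(i)$ for a uniformly random $c\in[d]^n$. Each fixed $w$ is then isolating with probability $(1-1/d)^n$, so no distribution can guarantee more.

\medskip

The lower bounds use the form of the objective only through \Cref{prop:push}. Consider the objectives
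\[
f(e)+\sum_{i\in e}g_i(w(i))
\]
discussed in \cite{FH26}, with strictly increasing functions $g_i:[d]\to\R$. For these, (\ref{eq:push}) holds with $|g_i(u(i))-g_i(w(i))|$ in place of $|u(i)-w(i)|$, and \Cref{prop:push} follows as before. Hence \Cref{thm:main,thm:iid,thm:sizes} hold for them as well, with the same distributions.

\medskip

We have not determined $\Pi(n,d)$ exactly. For fixed $d\geq3$, our bounds place the limit points of $\Pi(n,d)^{1/n}$ between $1-\frac1{2d-3}$ and $\sqrt{1-1/d}$, an interval of length $O(d^{-2})$. We also do not know whether the term $3d^{-3/2}$ in \Cref{thm:iid} can be reduced to $O(d^{-2})$.

\end{document}
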